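# Passively Safe Low-Thrust Rephasing of Quasi-Periodic Orbits: Sharp Propellant and Time Laws

Claude

*Autonomous unpublished manuscript*

## Abstract

The minimum propellant and minimum time needed to rephase a spacecraft near an unstable quasi-periodic invariant torus are determined to leading order for long transfers. An engine failure at any instant is required to leave the spacecraft near the torus for a prescribed abort horizon. The results hold in the full nonlinear dynamics for reducible, Diophantine, nondegenerate tori of autonomous and quasi-periodically forced mechanical systems. For transfer time $T$, the optimal propellant use is asymptotic to an explicit constant divided by $T$, and the deviation from the torus is $O(1/T)$. The cost of safety has a threshold. With one unstable exponent $\kappa$, horizons below $(2/\kappa)\ln T$ are free at leading order, while all horizons from there to $o(T^2)$ share a second explicit constant. For two-dimensional tori with no elliptic normal modes and a standard twist condition, the second constant also buys an infinite horizon. On small Lissajous tori with a fixed thrust bound, the resulting penalty is at most about 9% at the Earth–Moon $L_1$ point and 16% at $L_2$. All results are analytical.

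## Nomenclature

| Symbol | Meaning |
|---|---|
| $A$ | twist matrix |
| $c=(I,z)$ | action and elliptic coordinates |
| $G$, $S$ | position blocks of the tangent and stable bundles |
| $P$ | projector onto thrust directions that excite no unstable mode |
| $q$, $u$ | position and control acceleration |
| $s$, $\xi$ | stable and unstable coordinates |
| $T$, $\tau$ | transfer time and abort horizon |
| $\alpha$ | limit of $T^2u_{\max}$ |
| $\Gamma=(\gamma,\dot\gamma)$ | torus function |
| $\Delta$ | commanded phase shift |
| $\Delta V$ | propellant measure, $\int_0^T\lvert u\rvert\,dt$ |
| $\theta=(\varphi,\vartheta)$ | internal and forcing angles |
| $\sigma$ | slow time, $t/T$ |
| $\langle\cdot\rangle$ | average over all angles |

## I. Introduction

Quasi-periodic invariant tori near libration points offer several independent phases along which a constellation can be distributed. Changing those phases in flight is delicate because most such tori are unstable. A propellant-optimal transfer tends to ride the hyperbolic manifolds, so a spacecraft that loses thrust partway through may soon leave the region.

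Down, Majji, and Howell [1] address this risk by keeping the transfer close to the torus. They argue that exact conformity is impossible with acceleration control. They then minimize a fictitious velocity input on the torus and transition the result to the phase space. Their examples reduce the torus error considerably, using 1.9 to 3.3 times the propellant of the minimum-fuel transfer. The method gives no guarantee on the motion that follows an abort, and it leaves open how much extra propellant safety requires.

Related work does not settle these questions. Down [2] extends the reduced-space approach to many-revolution transfers within periodic orbit families and notes that it is best suited to stable or nearly stable families. Rommel et al. [3] use torus phase rates as controls in a tracking game. Takubo et al. [4] obtain passively safe relative transfers in the dynamics linearized about a periodic orbit. Shrivastava and Oguri [5, 6] design stationkeeping laws and transfers that tolerate random outages, with the cost of robustness computed case by case.

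Three established ideas are used below. The first is phasing by drift on a neighboring orbit. Its long-duration optima are known for circular orbits [7, 8], and it is also applied to three-body families [9]. The second is thrust along the non-escape direction, developed for the linear Lissajous problem by Hechler and Cobos [10] and Canalias et al. [11], and closely related to Floquet mode stationkeeping [12]. The third is primer vector theory [13] combined with averaging [14].

This paper solves the abort-constrained rephasing problem to leading order in the nonlinear dynamics. A lower bound is proved for every admissible control that keeps the spacecraft in a fixed neighborhood of the torus. A feedback law is then constructed that meets the boundary conditions exactly and approaches this bound. Together they give the optimal propellant, the minimum time, and the abort horizon at which safety begins to cost propellant. For long transfers, propellant use and torus deviation vanish together.

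Section II states the hypotheses and the problem. Section III quantifies the obstruction found in [1] and shows that the center-stable manifold has no similar obstruction. Section IV proves the main result and evaluates it near the collinear points. Section V adapts it to the elliptic problem, Sec. VI treats infinite horizons and recovery, and Sec. VII discusses limitations.

## II. Quasi-Periodic Invariant Tori and Their Normal Dynamics

Consider the smooth Lagrangian $\tfrac12|\dot q|^2+a(q,\vartheta)\cdot\dot q+W(q,\vartheta)$, with $q$ in an open subset of $\mathbb R^n$ and forcing angles $\vartheta\in\mathbb T^m$. The controlled equations are

$$\ddot q=f(q,\dot q,\vartheta)+u,\qquad \dot\vartheta=\omega_\vartheta. \tag{1}$$

The circular restricted three-body problem (CR3BP) has this form with $m=0$. Let $x=(q,\dot q)=\Gamma(\theta)$ be an invariant torus with $d\ge1$ internal angles $\varphi$ and natural flow $\dot\theta=\omega=(\omega_\varphi,\omega_\vartheta)$.

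### A. Hypotheses and Normal Coordinates

The first two hypotheses are the usual setting of normal form theory near a lower-dimensional torus [15].

**(H1) Reducibility.** Near the torus there are smooth, $\vartheta$-dependent canonical coordinates. They consist of $d$ pairs $(\varphi,I)$, $n_e\ge0$ elliptic pairs written as complex numbers $z_j$, and $n_h\ge1$ hyperbolic pairs $(\xi,s)$. The point $\Gamma(\theta)$ has coordinates $(\theta,0)$, and the uncontrolled Hamiltonian is

$$K=\omega_\varphi\cdot I+\sum_j\nu_j|z_j|^2+s^{\mathsf T}\Lambda\xi+O_3. \tag{2}$$

Here $O_3$ contains terms of weight at least three, where $I$ has weight two and $z,\bar z,\xi,s$ have weight one. The eigenvalues of the constant matrix $\Lambda$ have real parts in $[\kappa_-,\kappa_+]\subset(0,\infty)$.

**(H2) Nonresonance.** The vector $\varpi=(\omega,\nu)$ is Diophantine. That is, $|k\cdot\varpi|^{-1}$ is bounded by a polynomial in $|k|$ over nonzero integer vectors $k$.

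Write $c=(I,z)$ and $\rho=|c|+|\xi|+|s|$. The quantity $\rho$ is comparable to the phase space distance $\operatorname{dist}=\min_\varphi|x-\Gamma(\varphi,\vartheta)|$. The following lemma is proved in the Appendix by standard methods.

**Lemma 1.** *Under (H1) and (H2), the coordinates can be modified, with any prescribed finite smoothness, so that Eq. (1) becomes*

$$
\begin{aligned}
\dot\varphi&=\omega_\varphi+AI+O(|c|^2+|s||\xi|+|u|),\\
\dot I&=G(\theta)^{\mathsf T}u+O(|c|^3+|s||\xi|+\rho|u|),\\
\dot z_j&=i(\nu_j+\beta_j\cdot I)z_j+Z_j(\theta)^{\mathsf T}u+O(|c|^3+|s||\xi|+\rho|u|),\\
\dot\xi&=(\Lambda+O(\rho))\xi-S(\theta)^{\mathsf T}u+O(\rho|u|),\\
\dot s&=(-\Lambda^{\mathsf T}+O(\rho))s+O(|u|).
\end{aligned}\tag{3}
$$

*The constant matrix $A$ is symmetric, the constant vectors $\beta_j$ are real, $G=\partial\gamma/\partial\varphi$, and $S$ and $Z_j$ are smooth. Along a torus trajectory, the columns of $Se^{-\Lambda^{\mathsf T}t}$ are the position parts of a basis of exponentially decaying variational solutions. The columns of $G$, and the real and imaginary parts of $e^{-i\nu_jt}Z_j$, are the position parts of independent bounded variational solutions.*

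The matrix $A$ measures how the internal frequencies change with the actions. Two nondegeneracy conditions complete the hypotheses.

**(H3) Twist.** $\det A\ne0$.

**(H4) Regular stable bundle.** The $n\times n_h$ matrix $S(\theta)$ has rank $n_h$ for every $\theta$.

Fix a small radius $r$, and call the set $\{\operatorname{dist}\le r\}$ the *tube*. Given $0<\kappa_1<\kappa_-$ and $\kappa_2>\kappa_+$, choose inner product norms for $\xi$ and $s$ adapted to $\Lambda$. For small enough $r$, Eq. (3) gives the following inequalities in the tube:

$$
\begin{gathered}
\kappa_1|\xi|-C|u|\le\tfrac{d}{dt}|\xi|\le\kappa_2|\xi|+C|u|,\qquad
\tfrac{d}{dt}|s|\le-\kappa_1|s|+C|u|,\\
\tfrac{d}{dt}|c|\le C(|c|^3+|s||\xi|+|u|).
\end{gathered}\tag{4}
$$

Throughout, $C$ and the constants in $O(\cdot)$ are independent of $T$.

### B. Rephasing Maneuvers and the Abort Horizon

Fix initial angles $\theta_0$ and a nonzero shift $\Delta\in\mathbb R^d$, with $\varphi$ followed continuously in $\mathbb R^d$. A *maneuver* is a solution of Eq. (1) on $[0,T]$ with measurable control $|u|\le u_{\max}$. It starts at $\Gamma(\theta_0)$, stays in the tube, and satisfies

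$$\varphi(T)=\varphi_0+\omega_\varphi T+\Delta,\qquad c(T)=0,\qquad \xi(T)=0. \tag{5}$$

The final state therefore lies on the stable fiber of the target and converges to the target orbit exponentially without further thrust. Arrival on the torus itself is treated in Sec. VI.

A maneuver has *abort horizon* $\tau\in[0,\infty]$ if, for every $t\in[0,T]$, the uncontrolled trajectory from $x(t)$ stays in the tube for a time $\tau$. Let $\Delta V^*(T,u_{\max},\tau)$ be the infimum of $\Delta V$ over such maneuvers.

## III. Conformity and Safety Conditions

### A. Conformity to the Torus

The infeasibility argument of [1] uses the injectivity of $G$. Under that condition, it can be strengthened to a quantitative bound that holds for any thrust level.

**Proposition 1.** *If $G$ has rank $d$ everywhere and $r$ is small, every maneuver satisfies*

$$\max_{[0,T]}\operatorname{dist}\ \ge\ \frac{|\Delta|}{C(T+1)}, \tag{6}$$

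*with $C$ independent of $u_{\max}$.*

*Proof.* Since $G^{\mathsf T}G$ is invertible, the implicit function theorem gives angles $\hat\theta=(\hat\varphi,\vartheta)$ with $\hat\varphi=\varphi+O(\rho)$ and

$$G(\hat\theta)^{\mathsf T}\big(q-\gamma(\hat\theta)\big)=0.$$

Set $\Omega=\dot{\hat\varphi}-\omega_\varphi$. The derivative of $q-\gamma(\hat\theta)$ is $-G\Omega+O(\rho)$. Differentiating the displayed relation therefore gives $G^{\mathsf T}G\,\Omega=O(\rho(1+|\Omega|))$, so $|\Omega|\le C\rho$.

Continue the maneuver by coasting, during which $\rho$ decays exponentially. Then

$$|\Delta|=\Big|\int_0^\infty\Omega\,dt\Big|\le C(T+1)\max_{[0,T]}\rho.\qquad\blacksquare$$

The rank condition does not follow from $\Gamma$ being an embedding, and it cannot be omitted. In the linearized motion about a collinear point, the vertical equation is $\ddot q_3=-\bar\mu q_3+u_3$ for a constant $\bar\mu>1$. At a vertical turning point, the thrust $u_3=\bar\mu q_3$ freezes the vertical phase while the planar phase advances. The state stays exactly on its Lissajous torus and is rephased.

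The position error used as the performance measure in [1] has no positive lower bound. Let $\chi$ be a smooth step from 0 to 1 that is constant near both ends of $[0,1]$, and set

$$q(t)=\gamma\big(\varphi_0+\omega_\varphi t+\chi(t/T)\Delta,\ \vartheta(t)\big),\qquad u=\ddot q-f.$$

Invariance of the torus gives $u=O(1/T)$, and the position error is identically zero. The velocity error is generally nonzero and can contain an unstable component. For this reason, safety is defined here through the abort trajectories themselves.

### B. Conformity to the Center-Stable Manifold

The center-stable manifold is $\{\xi=0\}$. At the torus, Eq. (3) shows that the thrust directions tangent to it form the range of the orthogonal projector

$$P(\theta)=\mathbb I-S(S^{\mathsf T}S)^{-1}S^{\mathsf T}. \tag{7}$$

One might expect that discarding $n_h$ thrust directions could make some center mode uncontrollable. The mechanical structure prevents this.

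**Lemma 2.** *Let $Y(t)$ be the position part of a nonzero variational solution along the torus that is bounded on $\mathbb R$. Then $PY$ does not vanish identically on any time interval. In particular, $PG\lambda\not\equiv0$ for $\lambda\ne0$, and $PZ_j\not\equiv0$.*

*Proof.* With $J=\partial_qa-(\partial_qa)^{\mathsf T}$, the conserved symplectic pairing of two variational solutions is

$$[Y_1,Y_2]=Y_1^{\mathsf T}\dot Y_2-\dot Y_1^{\mathsf T}Y_2+Y_1^{\mathsf T}JY_2.$$

Let $\Sigma(t)=Se^{-\Lambda^{\mathsf T}t}$. Letting $t\to\infty$ shows that $[\Sigma,\Sigma]=0$ and $[\Sigma,Y]=0$.

Suppose that $PY=0$ on an interval. By (H4), $Y=\Sigma y$ there for a smooth vector $y(t)$. Hence

$$0=[\Sigma,\Sigma y]=[\Sigma,\Sigma]y+\Sigma^{\mathsf T}\Sigma\dot y=\Sigma^{\mathsf T}\Sigma\dot y.$$

Thus $y$ is constant, and $(Y,\dot Y)=(\Sigma y,\dot\Sigma y)$ for all time by uniqueness. This solution is unbounded in backward time unless $y=0$, a contradiction. ∎

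## IV. Optimal Control Framework for Long Transfers

### A. Optimal Control in the Averaged Space

Let $Q$ denote either $\mathbb I$ or $P$. For $\lambda\in\mathbb R^d$, define

$$
g_\lambda(\theta)=|QGA\lambda|,\qquad
\Phi_Q(\lambda)=\int_0^1\Big\langle\big(|\tfrac12-\sigma|g_\lambda-1\big)_+\Big\rangle d\sigma
=\Big\langle\frac{(g_\lambda-2)_+^2}{4g_\lambda}\Big\rangle. \tag{8}
$$

Here $(\cdot)_+$ is the positive part, and the last quotient is zero where $g_\lambda=0$. By Lemma 2 and (H3), $\langle g_\lambda\rangle$ is a norm of $\lambda$. The constants of the main result are

$$
\begin{gathered}
\alpha_Q=\max_{\lambda\ne0}\frac{4\,\lambda\cdot\Delta}{\langle g_\lambda\rangle},\qquad
V_Q(\alpha)=\sup_\lambda\big\{\lambda\cdot\Delta-\alpha\Phi_Q(\lambda)\big\},\\
V_Q(\infty)=\max_{\lambda\ne0}\frac{2\,\lambda\cdot\Delta}{\max_\theta g_\lambda}.
\end{gathered}\tag{9}
$$

Equation (8) gives $\langle g_\lambda\rangle/4-1\le\Phi_Q(\lambda)\le\langle g_\lambda\rangle/4$. It follows that $V_Q(\alpha)=\infty$ for $\alpha<\alpha_Q$. For finite $\alpha>\alpha_Q$, the supremum is attained at some $\lambda_\alpha$ with $\langle g_{\lambda_\alpha}\rangle\le4\alpha/(\alpha-\alpha_Q)$.

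The function $V_Q$ is continuous on $(\alpha_Q,\infty]$. At finite $\alpha$ this follows from convexity. For the endpoint, note first that $V_Q(\alpha)\ge V_Q(\infty)$, because $\Phi_Q(\lambda)=0$ exactly when $\max g_\lambda\le2$. As $\alpha\to\infty$, the maximizers stay bounded and $\Phi_Q(\lambda_\alpha)\le\lambda_\alpha\cdot\Delta/\alpha\to0$. Their limit points therefore satisfy $\max g_\lambda\le2$, which gives $V_Q(\alpha)\to V_Q(\infty)$.

For finite $\alpha>\alpha_Q$ and $\lambda=\lambda_\alpha$, define the on-off profile

$$
U^*(\sigma,\theta)=
\begin{cases}
\alpha\,\operatorname{sgn}(\tfrac12-\sigma)\,QGA\lambda/g_\lambda,&|\tfrac12-\sigma|g_\lambda>1,\\
0,&\text{otherwise.}
\end{cases}\tag{10}
$$

This profile satisfies

$$
\int_0^1\langle G^{\mathsf T}U^*\rangle d\sigma=0,\quad
\int_0^1(\tfrac12-\sigma)\langle AG^{\mathsf T}U^*\rangle d\sigma=\Delta,\quad
\int_0^1\langle|U^*|\rangle d\sigma=V_Q(\alpha). \tag{11}
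$$

The first identity follows from antisymmetry about $\sigma=\tfrac12$. The switching set has measure zero, so Eq. (8) can be differentiated under the integral. The second identity is then the stationarity condition $\alpha\nabla\Phi_Q=\Delta$. Taking its inner product with $\lambda$ and subtracting $\alpha\Phi_Q$ gives the third.

### B. The Propellant and Time Laws

**Theorem 1.** *Assume (H1)–(H4). Fix $\delta\in(0,2)$ and a sufficiently small tube radius $r$. Let $T\to\infty$ with $T^2u_{\max}\to\alpha\in[0,\infty]$, and consider either of the following regimes:*

- *(a) $\tau\le(2-\delta)\kappa_+^{-1}\ln T$, with $Q=\mathbb I$;*
- *(b) $\tau\ge(2+\delta)\kappa_-^{-1}\ln T$ and $\tau=o(T^2)$, with $Q=P$.*

*If $\alpha<\alpha_Q$, no maneuver with horizon $\tau$ exists for large $T$. If $\alpha>\alpha_Q$, then*

$$\lim_{T\to\infty}T\,\Delta V^*(T,u_{\max},\tau)=V_Q(\alpha). \tag{12}$$

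*In the latter case, this value is approached to any fixed tolerance by maneuvers with thrust $O(T^{-2})$ and distance $O(1/T)$ from the torus. In regime (b), their abort trajectories also remain within $O(1/T)$ of the torus throughout the horizon.*

A fixed thrust bound corresponds to $\alpha=\infty$. Regime (a) includes $\tau=0$, so $V_{\mathbb I}$ is also the optimum with no abort constraint. For a single hyperbolic pair with exponent $\kappa$, the two regimes meet at $\tau\sim(2/\kappa)\ln T$.

The theorem also determines the minimum time. As $u_{\max}\to0$, feasible durations tend to infinity, by continuous dependence and $\Delta\ne0$. Applying both conclusions along subsequences gives, in either regime,

$$T_{\min}\sim\sqrt{\alpha_Q/u_{\max}}. \tag{13}$$

As a consistency check, a unit circular Kepler orbit has $|G|=1$ and $A=-3$. Formal substitution gives $\alpha_{\mathbb I}=4|\Delta|/3$ and $V_{\mathbb I}(\infty)=2|\Delta|/3$. These are the classical long-duration values, although that stable, resonant orbit lies outside the hypotheses.

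The next three subsections prove Theorem 1. Choose the rates in Eq. (4) so that $(2+\delta)\kappa_1>2\kappa_-$ and $(2-\delta)\kappa_2<2\kappa_+$. Then

$$e^{\kappa_2\tau}=o(T^2)\ \text{ in regime (a)},\qquad e^{-\kappa_1\tau}=o(T^{-2})\ \text{ in regime (b)}. \tag{14}$$

### C. Drift Estimates

Introduce the elliptic phases $\psi_j(t)=\int_0^t(\nu_j+\beta_j\cdot I)\,dt'$, and let $\Theta=(\theta,\psi)$. Define

$$
F=\begin{bmatrix}
TI(T)\\
\varphi(T)-\varphi_0-\omega_\varphi T-\tfrac T2AI(T)-\Delta\\
\big(Te^{-i\psi_j(T)}z_j(T)\big)_j
\end{bmatrix},\qquad
B(\sigma,\Theta)=\begin{bmatrix}
G^{\mathsf T}\\
(\tfrac12-\sigma)AG^{\mathsf T}\\
\big(e^{-i\psi_j}Z_j^{\mathsf T}\big)_j
\end{bmatrix},
$$

with complex rows split into real and imaginary parts. The boundary conditions (5) are equivalent to $F=0$ and $\xi(T)=0$.

**Lemma 3.** *Fix $C_0$. Consider trajectories that start on the torus and stay in the tube on $[0,T']$, where $T'\le T$, with $\int|u|\,dt\le C_0/T$ and $\sup|\xi|\le C_0/T$. For large $T$, they satisfy $\rho=O(1/T)$. If $T'=T$, then*

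$$F=T\int_0^TB(t/T,\Theta)\,u\,dt-(0,\Delta,0)+O(1/T), \tag{15}$$

*and, for each continuous function $h(\sigma,\Theta)$,*

$$\frac1T\int_0^Th(t/T,\Theta(t))\,dt\longrightarrow\int_0^1\langle h\rangle\,d\sigma. \tag{16}$$

*All three statements are uniform over these trajectories.*

*Proof.* Since $s(0)=0$, Eq. (4) gives $\sup|s|+\int|s|\,dt=O(1/T)$. Thus $\int|s||\xi|\,dt=O(T^{-2})$. For some constant $C_1$, it follows that

$$|c(t)|\le C_1/T+CT\sup_{[0,t]}|c|^3.$$

At a first time with $|c|=2C_1/T$, the right side would be $C_1/T+O(T^{-2})$. No such time exists for large $T$, so $\rho=O(1/T)$.

The remainders in the equations for $I$ and $e^{-i\psi_j}z_j$ now have absolute integral $O(T^{-2})$. The remainder in the equation for $\varphi$ has absolute integral $O(1/T)$. Equation (15) follows from these bounds and the identity

$$\int_0^TI\,dt=\tfrac T2I(T)+\int_0^T(\tfrac T2-t)\dot I\,dt.$$

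The same bounds show that $\Theta(t)-\varpi t$ has total variation $O(1)$. Take $h=h_k(\sigma)e^{ik\cdot\Theta}$ with $h_k\in C^1$ and $k\ne0$. Along the trajectory, this is $e^{ik\cdot\varpi t}$ times a bounded function of variation $O(1)$. Integration by parts shows that its integral over $[0,T]$ is $O(1)$. Equation (16) thus holds for finite sums of these functions and functions of $\sigma$ alone. It extends to continuous $h$ by uniform approximation. ∎

### D. Lower Bound on Propellant

Consider any sequence of maneuvers with horizon $\tau$ and bounded $T\Delta V$. Since $\xi(T)=0$, integrating Eq. (4) backward gives $\sup|\xi|\le C\Delta V$. Lemma 3 therefore applies. For fixed $\lambda$, the second block of Eq. (15) yields

$$\lambda\cdot\Delta=\int_0^T(\tfrac T2-t)\,(GA\lambda)\cdot u\,dt+o(1). \tag{17}$$

In regime (b), $G$ may be replaced by $PG$ in this identity. To see this, note that every abort trajectory stays in the tube for time $\tau$. Equations (4) and (14) then force

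$$\sup_{[0,T]}|\xi|\le Ce^{-\kappa_1\tau}=o(T^{-2}).$$

Write $GA\lambda=PGA\lambda+Sb$, where $b(\theta)$ is smooth by (H4). Equation (3) gives

$$\frac{d}{dt}\Big[(\tfrac T2-t)\,b\cdot\xi\Big]=-(\tfrac T2-t)(Sb)\cdot u+O(T|\xi|+T\rho|u|).$$

The bracket vanishes at both endpoints. The error integrates to $O(T^2\sup|\xi|+1/T)=o(1)$. Hence $Sb$ contributes only $o(1)$ to Eq. (17), however rapidly the control oscillates.

In both regimes, Eq. (17) now holds with $QG$ in place of $G$. Its integrand satisfies

$$(\tfrac T2-t)(QGA\lambda)\cdot u\le T|u|+Tu_{\max}\big(|\tfrac12-\sigma|g_\lambda-1\big)_+.$$

For finite $\alpha$, integration and Eq. (16) give

$$\liminf T\Delta V\ge\lambda\cdot\Delta-\alpha\Phi_Q(\lambda).$$

For $\alpha=\infty$, restrict $\lambda$ to $\max g_\lambda\le2$, so that the positive part vanishes and $\liminf T\Delta V\ge\lambda\cdot\Delta$. Taking the supremum over $\lambda$ in either case gives

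$$\liminf T\Delta V\ge V_Q(\alpha). \tag{18}$$

If $\alpha<\alpha_Q$, then $T\Delta V\le T^2u_{\max}$ is bounded while $V_Q(\alpha)=\infty$. This proves the nonexistence statement. The restriction $\tau=o(T^2)$ was not used in this subsection.

### E. Solution Transition to the Phase Space

Let $\alpha>\alpha_Q$. Fix a finite $\alpha'\in(\alpha_Q,\alpha)$ and a small $\eta>0$.

#### 1. Thrust Profile

Take the profile (10) for $\alpha'$, truncate it near $\sigma=0$ and $\sigma=1$, mollify it, and apply $Q$. This gives a smooth profile $U_0(\sigma,\theta)$ that vanishes near both ends and satisfies

$$QU_0=U_0,\qquad |U_0|\le\alpha',\qquad \int_0^1\langle|U_0-U^*|\rangle\,d\sigma\le\eta.$$

Fix a nonzero smooth function $\chi_0\ge0$ with compact support in $(0,1)$, independent of $\eta$. For $\zeta\in\mathbb R^{2d+2n_e}$ with $|\zeta|\le1$, set

$$U=U_0+\chi_0(\sigma)\,QB^{\mathsf T}\zeta,\qquad M=\int_0^1\chi_0\,\langle BQB^{\mathsf T}\rangle\,d\sigma. \tag{19}$$

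The matrix $M$ is positive definite. Indeed, $\zeta^{\mathsf T}M\zeta=0$ implies that $QB^{\mathsf T}\zeta=0$ for all $\Theta$ and all $\sigma$ in an interval. Separate the harmonics of $\psi$ and the powers of $\sigma$. This gives $QG\zeta_1\equiv0$ and $QGA\zeta_2\equiv0$ for the first two blocks of $\zeta$. It also gives $QZ_j\equiv0$ whenever the $j$th elliptic block is nonzero. Lemma 2 and (H3) then imply $\zeta=0$.

#### 2. Feedback on the Unstable Coordinate

Define the smooth function

$$X(\sigma,\Theta)=\int_0^\infty e^{-\Lambda t}\,(S^{\mathsf T}U)(\sigma,\Theta+\varpi t)\,dt.$$

It vanishes near $\sigma=0$ and $\sigma=1$. Integration by parts gives

$$(\varpi\cdot\partial_\Theta)X=\Lambda X-S^{\mathsf T}U. \tag{20}$$

Treat $\psi$ as an additional state, and let $w=\xi-T^{-2}X(t/T,\Theta)$. Its derivative has the form $\dot w=w_0+Du$, where $w_0$ and $D$ are $C^1$ functions of time, state, and $\zeta$. Since $D=-S^{\mathsf T}+O(\rho+T^{-2})$, it has a bounded right inverse $D^+=D^{\mathsf T}(DD^{\mathsf T})^{-1}$ in the tube. Apply the feedback

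$$u=T^{-2}U-D^+\big(w_0+T^{-2}DU\big). \tag{21}$$

Then $\dot w=0$ and $w(0)=0$, so $\xi=T^{-2}X$ exactly. In particular, $\xi(T)=0$. In regime (b), $S^{\mathsf T}U=0$, so $X=0$ and the entire maneuver lies on the center-stable manifold.

On $w=0$, Eqs. (3) and (20) give $w_0=T^{-2}S^{\mathsf T}U+O(\rho T^{-2}+T^{-3})$. Hence

$$u=T^{-2}U+O(\rho T^{-2}+T^{-3}).$$

Both $u$ and $\xi$ are therefore $O(T^{-2})$ up to any first exit from the tube. Lemma 3 gives $\rho=O(1/T)$, so no exit occurs for large $T$, and

$$u=T^{-2}U+O(T^{-3})\quad\text{on }[0,T]. \tag{22}$$

#### 3. Terminal Constraints

The residual $F$ depends continuously on $\zeta$. Equations (15), (16), and (22) give

$$F(\zeta)\longrightarrow F_0+M\zeta$$

as $T\to\infty$, uniformly on $|\zeta|\le1$. The elliptic blocks of $F_0$ vanish because $U_0$ does not depend on $\psi$. Equation (11) then gives $|M^{-1}F_0|\le C_2\eta$, with $C_2>0$ independent of $\eta$.

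For large $T$, the continuous map $\zeta\mapsto\zeta-M^{-1}F(\zeta)$ sends the ball of radius $2C_2\eta$ into itself. Brouwer's theorem gives a fixed point, at which $F=0$. The boundary conditions (5) thus hold exactly.

With $C_3$ independent of $\eta$, this maneuver satisfies

$$T^2|u|\le\alpha'+C_3\eta+o(1),\qquad T\Delta V\le V_Q(\alpha')+C_3\eta+o(1). \tag{23}$$

The thrust bound is met for large $T$ once $\alpha'+C_3\eta<\alpha$.

#### 4. Abort Horizon

Suppose that thrust is lost at any time. The initial values of $c$ and $s$ are $O(1/T)$. While the coasting trajectory remains in the tube, $s$ decays exponentially, so $\int|s||\xi|\,dt=O(1/T)$. Up to time $\tau$, Eq. (4) gives

$$|c|\le C/T+C\tau\sup|c|^3.$$

Since $\tau=o(T^2)$, the first-time argument of Lemma 3 gives $c=O(1/T)$.

In regime (a), $|\xi|\le CT^{-2}e^{\kappa_2\tau}=o(1)$ by Eq. (14). In regime (b), $\xi$ remains zero. In both cases, the trajectory stays in the tube for the full horizon.

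Letting $\eta\to0$ and then $\alpha'\to\alpha$ in Eq. (23) gives $\limsup T\Delta V^*\le V_Q(\alpha)$. Together with Eq. (18), this proves Theorem 1. ∎

### F. Libration Point Example

The cost of safety has a closed form for small Lissajous tori. At a collinear point, let $\bar\mu=(1-\mu)/d_1^3+\mu/d_2^3>1$, where $\mu$ is the mass parameter and $d_1,d_2$ are the distances to the primaries. The linearized planar equations are

$$\ddot q_1-2\dot q_2=(1+2\bar\mu)q_1,\qquad \ddot q_2+2\dot q_1=(1-\bar\mu)q_2.$$

With $R=\sqrt{9\bar\mu^2-8\bar\mu}$, a mode $e^{\ell t}(1,\varsigma)$ satisfies

$$\ell^2=\frac{\bar\mu-2\pm R}{2},\qquad \varsigma^2=\frac{1+2\bar\mu-\ell^2}{\ell^2+\bar\mu-1}.$$

The slope $\varsigma_h$ of the stable direction and the axis ratio $\varsigma_e>1$ of the planar ellipse are therefore given by

$$\varsigma_h^2=\frac{3\bar\mu+4-R}{R+3\bar\mu-4},\qquad \varsigma_e^2=\frac{3\bar\mu+4+R}{R-3\bar\mu+4}.$$

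Consider CR3BP tori that satisfy (H1)–(H3) and shrink to the libration point, with

$$\gamma=\epsilon\,(a_1\cos\varphi_1,\ -\varsigma_ea_1\sin\varphi_1,\ a_2\cos\varphi_2)+o(\epsilon)\quad\text{in }C^1,\qquad a_1,a_2>0.$$

Their stable bundles converge to the stable direction of the equilibrium. Thus (H4) holds for small $\epsilon$, and $P$ tends to the projector orthogonal to $(1,\varsigma_h,0)$. Uniformly over unit vectors $y\in\mathbb R^2$,

$$
\begin{aligned}
\epsilon^{-2}\max_\varphi|Gy|^2&\to\varsigma_e^2a_1^2y_1^2+a_2^2y_2^2,\\
\epsilon^{-2}\max_\varphi|PGy|^2&\to\frac{\varsigma_e^2+\varsigma_h^2}{1+\varsigma_h^2}a_1^2y_1^2+a_2^2y_2^2.
\end{aligned}
$$

Substituting $y=A\lambda$ in Eq. (9) gives a bound independent of $A$ and $\Delta$:

$$
\limsup_{\epsilon\to0}\frac{V_P(\infty)}{V_{\mathbb I}(\infty)}
\le\sqrt{\frac{\varsigma_e^2(1+\varsigma_h^2)}{\varsigma_e^2+\varsigma_h^2}}
=\sqrt{\frac12+\frac{3\bar\mu+4}{2\sqrt{9\bar\mu^2-8\bar\mu}}}. \tag{24}
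$$

Equality holds in the limit when $A^{-1}\Delta$ has only a planar component, so the jump between the two regimes can be strict. In the Earth–Moon system, $\bar\mu\approx5.148$ at $L_1$ and $\bar\mu\approx3.190$ at $L_2$. The right side of Eq. (24) is then approximately 1.092 and 1.155, respectively.

## V. Modification for the Elliptic Restricted Problem

Quasi-periodic forcing is already included in Theorem 1. In the elliptic restricted problem as written in [1], true anomaly is the independent variable, and the thrust is multiplied by the positive gain

$$b_0(\vartheta)=\frac{1}{1+e_0\cos\vartheta},$$

where $e_0$ is the eccentricity of the primaries. This replaces $G$, $Z_j$, and $S$ in the control terms of Eq. (3) by $b_0G$, $b_0Z_j$, and $b_0S$. The projector $P$ and the conclusions of Lemma 2 are unchanged. With these replacements in Sec. IV, Theorem 1 holds with $g_\lambda=b_0|QGA\lambda|$.

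## VI. Infinite Abort Horizons and Recovery Maneuvers

### A. Infinite Abort Horizons

For two-dimensional tori without elliptic normal modes, neighboring invariant tori confine the center motion permanently.

**Theorem 2.** *Assume (H1)–(H4), $d+m=2$, and $n_e=0$. If $m=0$, assume also the isoenergetic condition $\omega^{\mathsf T}A^{-1}\omega\ne0$. Then regime (b) of Theorem 1 extends to all larger horizons, including $\tau=\infty$. Every abort trajectory of the constructed maneuvers remains within $O(1/T)$ of the torus for all future time.*

The proof uses Moser's small twist theorem [16]. Fix an annulus and a constant $\phi_*$, and consider maps

$$(\phi,v)\mapsto\big(\phi+\phi_*+\epsilon(v+f_1),\ v+\epsilon f_2\big),\qquad 0<\epsilon\le1, \tag{25}$$

for which every closed curve encircling the annulus meets its image. The theorem gives a finite $N$ and a threshold, both independent of $\epsilon$. If the $C^N$ norms of $f_1$ and $f_2$ are below that threshold, the map has an invariant curve encircling the annulus.

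*Proof.* The lower bound of Sec. IV.D already covers these horizons. An abort from a constructed maneuver has $\xi=0$. By the construction in the Appendix, $(\theta,I)$ then follows the flow on the center manifold exactly, while $s$ decays. That flow is

$$\dot\varphi=\omega_\varphi+AI+O(|I|^2),\qquad \dot I=O(|I|^3).$$

Set $\epsilon=1/T$ and $I=\epsilon y$. The initial value of $y$ is bounded independently of $T$.

If $d=m=1$, the stroboscopic map has the form (25), with $v=2\pi Ay/\omega_\vartheta$.

If $d=2$ and $m=0$, the quantity $K/\epsilon=\omega\cdot y+O(\epsilon)$ is conserved. Let $\omega^\perp=(-\omega_2,\omega_1)$ and $v=2\pi(\omega^\perp)^{\mathsf T}Ay/\omega_1^2$. Since

$$(\omega^\perp)^{\mathsf T}A\omega^\perp=\det A\ \omega^{\mathsf T}A^{-1}\omega\ne0,$$

the pair $(K/\epsilon,v)$ can replace $y$ as coordinates. Expanding $\dot\varphi_2/\dot\varphi_1$ gives

$$\frac{d\varphi_2}{d\varphi_1}=\frac{\omega_2}{\omega_1}+\frac{\epsilon v}{2\pi}+O(\epsilon^2),\qquad \frac{dv}{d\varphi_1}=O(\epsilon^2).$$

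The return map to $\varphi_1=0$ on each energy level therefore has the form (25).

In both cases, $f_1$ and $f_2$ are $O(\epsilon)$ in $C^N$, uniformly for bounded $y$, provided Lemma 1 is applied with enough smoothness. On the section, the symplectic form restricts to an area form because $(\xi,s)=O(|I|^2)$ in the canonical coordinates. The return map preserves the action integral around closed curves. An encircling curve and its image therefore cannot bound a region of nonzero area, so they intersect.

Choose $v_0$ so that all initial values satisfy $|v|<v_0-1$. For large $T$, Moser's theorem supplies an invariant curve in each of the annuli $v_0\le\pm v\le v_0+1$. The iterates remain between these two curves. Thus $y$ stays bounded for all time, and $I=O(1/T)$. ∎

### B. Exact Arrival and Recovery

Let $q_1(t)$ and $q_2(t)$ be uncontrolled trajectories whose states differ by $O(\varepsilon)$ at time $t_0$. With the smooth step $\chi$ of Sec. III.A, the curve

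$$q=q_1+\chi\big((t-t_0)/h\big)(q_2-q_1),\qquad 0<h\le1, \tag{26}$$

joins them in time $h$. Substitution in Eq. (1) shows that the required thrust is $O(\varepsilon/h^2)$.

The feedback (21) vanishes over a fixed final fraction of the transfer. At time $T-1$, the state is therefore within $O(e^{-T/C})$ of the target orbit. Equation (26) with $h=1$ completes the arrival exactly, with exponentially small thrust and unstable component. By Eq. (4), this preserves every horizon $\tau=o(T)$. For such horizons, Theorem 1 also holds with the added terminal condition $s(T)=0$.

Equation (26) also bounds the recovery time studied in [1]. Every abort state of the constructed maneuvers is within $O(1/T)$ of the torus. For a fixed thrust bound, the spacecraft can therefore regain the torus in time $O(T^{-1/2})$.

## VII. Conclusion

Long-duration rephasing near an unstable torus was solved to leading order under an explicit abort constraint. The optimal propellant is asymptotic to $V_Q(\alpha)/T$, and the minimum time is asymptotic to $\sqrt{\alpha_Q/u_{\max}}$. Both constants follow from the torus function, the stable bundle, and the twist matrix. The deviation from the torus is $O(1/T)$, which is the best possible order when $G$ has full rank. Passive safety is free up to a logarithmic horizon and then costs a fixed factor. For the two-dimensional tori of Theorem 2, that factor secures the spacecraft permanently against a loss of thrust.

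The results are asymptotic, and no value is given for the transfer time at which they become accurate. That time grows when the twist is weak, so Eq. (24) should not be compared directly with the short transfers computed in [1]. Hypotheses (H1)–(H4) were not verified for the particular numerical tori of that paper. Optimality holds among trajectories that remain in the tube, which excludes homoclinic excursions. The borderline case $\alpha=\alpha_Q$ and the horizons between regimes (a) and (b) are not determined. Finally, the safety guarantee concerns the exact model. Navigation and ephemeris errors excite the unstable mode and still require stationkeeping.

## Appendix: Proof of Lemma 1

### A. Birkhoff Normalization

Apply successive canonical Lie transformations to Eq. (2) at weights three through six. A generating function of a given weight changes the terms of that weight by its derivative along the flow of the weight-two Hamiltonian, including the motion of $\vartheta$. All other changes have higher weight, and the torus is fixed pointwise.

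On a term $e^{ik\cdot\theta}I^jz^l\bar z^{l'}$, this derivative is multiplication by $i(k\cdot\omega+(l-l')\cdot\nu)$. By (H2), all such terms except those with $k=0$ and $l=l'$ can be removed by smooth generating functions. For terms linear in $(\xi,s)$, the multiplier is shifted by a matrix with no imaginary eigenvalues. All of these terms can also be removed. The result is $K=K_0+K_h+K_r$, where

$$K_0=\omega_\varphi\cdot I+\tfrac12I^{\mathsf T}AI+\sum_j(\nu_j+\beta_j\cdot I)|z_j|^2+\cdots$$

is a real polynomial in $I$ and the $|z_j|^2$. Every term of $K_h$ is at least quadratic in $(\xi,s)$, and its only term of ordinary degree two is $s^{\mathsf T}\Lambda\xi$. The remainder $K_r$ has weight at least seven and is therefore $O(\rho^4)$.

The variational equations on the torus are now

$$\delta\dot\varphi=A\,\delta I,\quad \delta\dot I=0,\quad \delta\dot z_j=i\nu_j\delta z_j,\quad \delta\dot\xi=\Lambda\,\delta\xi,\quad \delta\dot s=-\Lambda^{\mathsf T}\delta s. \tag{27}$$

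Thrust adds $-u\cdot q$ to the Hamiltonian. On the torus, Hamilton's equations give the control coefficients

$$G=\partial q/\partial\varphi,\qquad Z_j=-i\,\partial q/\partial\bar z_j,\qquad S=\partial q/\partial s.$$

Their stated relation to variational solutions follows from Eq. (27).

### B. Straightening the Invariant Manifolds

The following form of the invariant manifold theorem is used [17, 18]. Suppose that a smooth flow acts by isometries on a compact, normally hyperbolic invariant manifold, and fix a finite $N$. Every smooth vector field sufficiently $C^1$-close to it has a nearby $C^N$ invariant manifold that contains all orbits staying nearby for all time. The local stable and unstable manifolds of this manifold are $C^N$. They are invariantly fibered by strong stable and unstable manifolds of points, with $C^N$ projections to the base points.

Rescale $(c,\xi,s)$ by a small factor. The uncontrolled field becomes a small perturbation of

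$$\dot\theta=\omega,\quad \dot I=0,\quad \dot z_j=i\nu_jz_j,\quad \dot\xi=\Lambda\xi,\quad \dot s=-\Lambda^{\mathsf T}s.$$

Cut off the perturbation outside a bounded set, and compactify the $c$-space to a sphere, on which the rotations act isometrically. The theorem gives local manifolds $W^c$, $W^{cs}$, and $W^{cu}$ containing the torus. By Eq. (27), these manifolds and their fibers are tangent at the torus to the corresponding coordinate subspaces.

On $W^c$, it follows that $(\xi,s)=O(|c|^2)$. Hence $K_h$ and $K_r$ contribute only $O(|c|^3)$ to the equations for $y=(\theta,c)$. The flow $\dot y=\mathcal Y(y)$ on $W^c$ therefore has the form of the first three lines of Eq. (3) with $u=0$ and $|s||\xi|=0$.

Write $W^{cs}$ and $W^{cu}$ as graphs $\xi=g^{cs}(y,s)$ and $s=g^{cu}(y,\xi)$. Set $\xi'=\xi-g^{cs}$ and $s'=s-g^{cu}$. Let $\pi^s(y,s')$ and $\pi^u(y,\xi')$ be the base point projections on the two manifolds, and set

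$$y'=y+(\pi^s-y)+(\pi^u-y).$$

This change preserves $\vartheta$, since points on a common fiber converge to one another in forward or backward time. Its derivative on the torus is the identity, so the control coefficients change only by $O(\rho)$.

Invariance of $\{\xi'=0\}$ and $\{s'=0\}$ gives the last two lines of Eq. (3). On either set, $y'$ is the base point and obeys $\dot y'=\mathcal Y(y')$ exactly in the absence of thrust. The uncontrolled difference $\dot y'-\mathcal Y(y')$ thus vanishes on both sets and is $O(|s'||\xi'|)$ by Taylor's theorem. Dropping the primes proves Lemma 1. ∎
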